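\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Sharp front asymptotics in triangular systems of coupled Fisher-KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider any finite number of Fisher-KPP equations coupled along a directed acyclic graph. Such systems can spread anomalously, that is, faster than any of their components in isolation. For all values of the diffusion, growth and coupling coefficients, we prove that every component converges to a traveling wave in a frame $ct+a\log t+a'\log\log t$, and we compute $c$, $a$ and $a'$ explicitly. The iterated logarithm can occur as soon as there are three equations. The proof reduces the leading edge to a linear system on a half line, whose response is an integral over a polyhedral cone.
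\end{abstract}

\section{Introduction}

The subject of this article is the long time behavior of the system
\begin{equation}\label{eq:main}
\partial_tu_k=d_k\partial_{xx}u_k+f_k(u_k)+\sum_{j\to k}g_{jk}(u_k)\,u_j,\qquad x\in\mathbb R,\quad k=1,\dots,N,
\end{equation}
with $d_k>0$. The arrows are the edges of a directed graph in which $j\to k$ implies $j<k$. We call $j$ a \emph{parent} of $k$ if $j\to k$, and an \emph{ancestor} of $k$ if a path with at least one edge leads from $j$ to $k$. We make the following assumptions.
\begin{itemize}
\item[(H1)] $f_k\in C^2[0,\infty)$, $f_k(0)=f_k(1)=0$, and $(f_k(u)/u)'<0$ for $u>0$. We put $\alpha_k=f_k'(0)>0$.
\item[(H2)] $g_{jk}$ is Lipschitz, nonnegative and nonincreasing on $[0,\infty)$, and $\beta_{jk}=g_{jk}(0)>0$.
\item[(H3)] The initial data are bounded, nonnegative, and $O(e^{-\nu x})$ as $x\to\infty$ for every $\nu>0$. If $k$ has no parent, then $u_k(0,\cdot)$ is positive on a set of positive measure.
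\end{itemize}
The basic example is
\begin{equation}\label{eq:two}
u_t=du_{xx}+\alpha u(1-u)+\beta v,\qquad v_t=v_{xx}+v(1-v).
\end{equation}
Holzer \cite{holzer16} proved that if $d<1$, $d+\alpha>2$ and $\alpha(2d-1)<d$ (his region IV), then $u$ invades with the anomalous speed
\[
s_{anom}=\sqrt{\tfrac{\alpha-1}{1-d}}+\sqrt{\tfrac{1-d}{\alpha-1}}>\max\{2,2\sqrt{d\alpha}\}.
\]
This locates the front up to an error $o(t)$. He also raised the problem of a general theory for larger triangular systems, where the number of possible resonances grows with the number of equations.

We locate every front of \eqref{eq:main} up to a constant and an error $o(1)$, with no restriction on the graph or on the parameters. For \eqref{eq:two} the result is that $u(t,\cdot+m(t))$ converges to a traveling wave, with $m$ given by the following table.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}\hline
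parameters & $m(t)$\\ \hline
$d<1$, $d+\alpha>2$, $\alpha(2d-1)<d$ & $s_{anom}t$\\ \hline
$d<1$, $\alpha(2d-1)=d$ & $2\sqrt{d\alpha}\,t-\frac12\sqrt{d/\alpha}\,\log t$\\ \hline
$d\le1$, $d+\alpha=2$ & $2t-\frac12\log t$\\ \hline
$d+\alpha<2$; or $d>1$, $d\alpha\le1$ & $2t-\frac32\log t$\\ \hline
$d<1$, $\alpha(2d-1)>d$; or $d\ge1$, $d\alpha>1$ & $2\sqrt{d\alpha}\,t-\frac32\sqrt{d/\alpha}\,\log t$\\ \hline
\end{tabular}
\end{center}

Earlier results fall into two groups. The first concerns speeds. Anomalous speeds were noticed by Weinberger, Lewis and Li \cite{wll}, studied for two Fisher-KPP equations in \cite{holzer14,holzer16}, and obtained for more general monostable terms and couplings by Faye and Peltier \cite{fp}. Biggins \cite{biggins} found the speed of reducible branching random walks with any number of types. The recursion \eqref{eq:sigma} below is the analogue of his.

The second group concerns finer asymptotics, which for one equation are due to Bramson \cite{bramson}; see \cite{hnrr,nrr} for PDE proofs. If $\beta v$ is replaced by $\beta v(1-u)$, then \eqref{eq:two} describes a two-type branching Brownian motion. For that process the positions in the table, together with the limiting extremal processes, were obtained by Belloum and Mallein \cite{bm} in the open regions, by Ma and Ren \cite{mr} on their boundaries, and by Belloum \cite{belloum} at $d=\alpha=1$. For more than two components, the only sharp result we know is that of Stavrianidi \cite{stav}. It treats a chain of \emph{identical} equations, under a somewhat weaker assumption on $f$ than (H1), and confirms a conjecture of Belloum on the front position. The theorem below allows different equations and an arbitrary acyclic graph.

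To state it, we need the envelope velocities $s_k(\nu)=d_k\nu+\alpha_k/\nu$ for $\nu>0$. Define successively
\begin{equation}\label{eq:sigma}
\sigma_k(\nu)=\min_{\nu'\ge\nu}\ \max\Big\{s_k(\nu'),\ \max_{j\to k}\sigma_j(\nu')\Big\},\qquad c_k=\min_{\nu>0}\sigma_k(\nu).
\end{equation}
Now fix $k$, write $c=c_k$, and let $\mu$ be the smallest root of $s_k(\mu)=c$. The following notions depend on $k$, and apply to $k$ and its ancestors.

If $s_i(\mu)=c$, the \emph{type} of $i$ is the sign $+$, $0$ or $-$ of
\[
b_i=2d_i\mu-c,
\]
the group velocity of the mode $e^{-\mu x}$ relative to the front. Other vertices have no type. An \emph{emitter} is a vertex of type $+$ or $0$. A vertex is \emph{active} if it is an emitter or has an emitter among its ancestors, and \emph{passive} otherwise.

Let $P=(i_1\to\dots\to i_n)$ be a path from an emitter to $k$. Let $n_0$ and $n_\pm$ count the vertices of type $0$ and of type $\pm$ among $i_2,\dots,i_{n-1}$. If some $+$ precedes some $-$ on $P$, let $r+1$ be the number of vertices of type $\pm$ from the first $+$ to the last $-$, both included. Otherwise let $r=0$. Put
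\begin{equation}\label{eq:gamma}
\gamma(P)=n_0+\frac{n_\pm+r-1}{2}\quad\text{if }n\ge2,\qquad \gamma(P)=-\frac32\quad\text{if }n=1.
\end{equation}
Suppose that the frames $m_j$ have been defined for $j<k$, and set
\begin{equation}\label{eq:H}
E_i(t)=t^{-2}+\sum_j e^{\mu(m_j(t)-ct)},\qquad R_i(t)=\int_e^tE_i,\qquad H(t)=E_k(t)+\sum_P t^{\gamma(P)}R_{i_1}(t).
\end{equation}
The first sum is over the passive ancestors $j$ of $i$, and the second is over all paths from an emitter to $k$. There are unique numbers $a_k,a_k'$ such that $H(t)\sim Ct^{\mu a_k}(\log t)^{\mu a_k'}$ for some $C>0$. We define
\[
m_k(t)=c_kt+a_k\log t+a_k'\log\log t .
\]

\begin{thm}\label{thm:main}
Assume (H1)--(H3). For every $k$ there is a bounded, strictly decreasing function $U_k$, with $U_k(-\infty)\ge1$ and $U_k(+\infty)=0$, such that
\[
u_k(t,x+m_k(t))\longrightarrow U_k(x)\qquad\text{as }t\to\infty,
\]
uniformly on every half line $[x_0,\infty)$. The limit is a traveling wave:
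\[
d_kU_k''+c_kU_k'+f_k(U_k)+\sum_{j\to k,\ m_j=m_k}g_{jk}(U_k)\,U_j=0 .
\]
In particular, there is $x_k\in\mathbb R$ such that
\[
\sup\{x:\ u_k(t,x)\ge\tfrac12\}=c_kt+a_k\log t+a_k'\log\log t+x_k+o(1).
\]
\end{thm}

The idea of the proof is as follows. Ahead of the front, each emitter sends out a signal of total strength $R_i$. The active components transmit it linearly, and a path $P$ returns it to the front of $u_k$ multiplied by $t^{\gamma(P)}$. This competes with the direct push $E_k$ of the passive fronts. From \cite{hnrr,nrr} we take the idea of comparing with linear Dirichlet problems placed on either side of the front, and then matching with a wave. The main new ingredient is the computation of the transmission kernel of an arbitrary path, with estimates showing that the intermediate fronts do not affect it to leading order.

Section~\ref{sec:prelim} treats the linear problem and the matching step. Theorem~\ref{thm:main} is proved in section~\ref{sec:proof}. Section~\ref{sec:disc} gives examples, including one with $a_k'\neq0$, and lists what remains open.

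\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ and $\eta$ denote positive constants that may change from line to line. We write $h_1\asymp h_2$ if $h_1/h_2$ is bounded above and below by positive constants.

\subsection{The linearization about the zero state}

\begin{lem}\label{lem:apriori}
The function $\sigma_k$ is convex. It equals $c_k$ on an interval $(0,\nu_k]$ and is strictly increasing on $[\nu_k,\infty)$, where it equals $\max\{s_k,\max_{j\to k}\sigma_j\}$. If $j\to k$, then $\sigma_j\le\sigma_k$. There is a constant $M$ such that, for all $\nu>0$ and $t>0$,
\begin{equation}\label{eq:apriori}
0<u_k(t,x)\le\min\big\{M,\ C_\nu(1+t)^ke^{-\nu(x-\sigma_k(\nu)t)}\big\}.
\end{equation}
\end{lem}

\begin{proof}
By induction, $\max\{s_k,\max_j\sigma_j\}$ is convex and tends to infinity at $0$ and at $\infty$. The function $\sigma_k$ is its largest nondecreasing minorant, which gives the claims about $\sigma_k$. Large constants are super-solutions, since $f_k(u)\to-\infty$ as $u\to\infty$. Positivity follows from the strong maximum principle. The reaction term is at most $\alpha_ku_k+\sum\beta_{jk}u_j$, so for $\nu\ge\nu_k$ the exponential in \eqref{eq:apriori} is a super-solution, by induction on $k$. For $\nu<\nu_k$, interpolate between the bound for $\nu_k$ and the bound $M$.
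\end{proof}

From now on $k$, $c$ and $\mu$ are fixed, and we consider only $k$ and its ancestors.

\begin{lem}\label{lem:types}
The vertex $k$ has type $0$ or $-$, and $\sigma_i(\mu)\le c$ for all $i$. A vertex $i$ is active if and only if $\sigma_i>c$ on $(\mu,\infty)$, and in that case $s_i(\mu)\le c$. If $k$ is active, then $\nu_k=\mu$. If $k$ is passive, then $\nu_k>\mu$, $s_k<c$ on $(\mu,\nu_k)$, and some parent $j$ of $k$ has $c_j=c$.
\end{lem}

\begin{proof}
Since $s_k(\nu_k)\le c$, the root $\mu$ exists and $\mu\le\nu_k$. Hence $\sigma_i(\mu)\le\sigma_k(\mu)=c$. If $s_i(\mu)=c$, then $b_i=\mu s_i'(\mu)$. Therefore $b_k\le0$, and an emitter has $s_i>c$ on $(\mu,\infty)$. It follows that $\sigma_i>c$ on $(\mu,\infty)$ for every active $i$.

For any $i$, the minimum defining $\sigma_i(\mu)$ is attained at some $\nu'\ge\mu$ with $s_i(\nu')\le c$ and $\sigma_i(\nu')\le c$. If $i$ is active, this forces $\nu'=\mu$. Let $i$ be passive. If $\nu'=\mu$, then $s_i<c$ just to the right of $\mu$, because $i$ is not an emitter. By induction the parents of $i$ satisfy $\sigma_j\le c$ there too. So, whether or not $\nu'=\mu$, we have $\sigma_i(\nu)\le c$ for some $\nu>\mu$.

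This proves the claims about $\nu_k$. If $\mu<\nu<\nu_k$, then $s_k(\nu)<c$ by strict convexity. Some parent must then satisfy $\sigma_j(\nu)\ge c\ge\sigma_j(\nu_k)$, and so $c_j=c$.
\end{proof}

We move with speed $c$ and remove the exponential decay by setting $w_i(t,x)=e^{\mu x}u_i(t,x+ct)$. Then
\begin{equation}\label{eq:w}
\cL_iw_i=\sum_{j\to i}\beta_{ji}w_j-\mathcal N_i,\qquad \cL_i=\partial_t-d_i\partial_{xx}+b_i\partial_x+e_i,\qquad e_i=\mu(c-s_i(\mu)).
\end{equation}
By (H1), (H2) and \eqref{eq:apriori},
\begin{equation}\label{eq:wbound}
0\le w_i\le\min\{Me^{\mu x},\,C(1+t)^N\},\qquad 0\le\mathcal N_i\le C(1+t)^{2N}e^{-\mu x}.
\end{equation}
Active vertices have $e_i\ge0$, with equality exactly when they have a type.

\subsection{The linear problem on a half line}

We work on a time interval $[0,T]$ with $T$ large, and set
\[
L=\log^2T,\qquad X=(\log T)^{p_0}\quad\text{for a fixed }p_0\ge6 .
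\]
A quantity is \emph{negligible} if it is uniformly $O(T^{-n})$ for every $n$. By \eqref{eq:wbound}, $w_i$ is negligible for $x\le-L$, and $\mathcal N_i$ is negligible for $x\ge L$. For functions of time we use the norm
\[
\|h\|=\int_0^T|h(t)|\,dt+\sup_{0<t\le T}t|h(t)| .
\]
Let $*$ denote convolution in time. Since $t(h_1*h_2)=(th_1)*h_2+h_1*(th_2)$, we have $\|h_1*h_2\|\le\|h_1\|\,\|h_2\|$.

Let $i$ be active. After Laplace transform in time, $\cL_i$ has the Wiener--Hopf factorization $d_i(q_i-\partial_x)(p_i+\partial_x)$, where
\[
p_i(\lambda)=\frac{\sqrt{b_i^2+4d_i(\lambda+e_i)}-b_i}{2d_i},\qquad q_i(\lambda)=\frac{\sqrt{b_i^2+4d_i(\lambda+e_i)}+b_i}{2d_i}.
\]
For $z>0$, the function $e^{-p_iz}$ is the transform of
\[
\pi_i^z(t)=\frac{z}{\sqrt{4\pi d_it^3}}\exp\Big(-\frac{(z-b_it)^2}{4d_it}-e_it\Big).
\]
Likewise $e^{-q_iz}$ is the transform of the function $\check\pi_i^z$ obtained by changing the sign of $b_i$. Both kernels have mass at most one and norm at most $C(1+z)$. Define
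\[
D_ih(\cdot,y)=\int_y^\infty\check\pi_i^{\,y'-y}*h(\cdot,y')\,dy'.
\]
The factorization shows that a bounded solution of $\cL_iw=h$ on $x>Y$, with initial value $w^0$, is given by
\begin{equation}\label{eq:rep}
w(\cdot,x)=\pi_i^{x-Y}*w(\cdot,Y)+\frac1{d_i}\int_Y^x\pi_i^{x-y}*D_i[h+w^0\delta_{t=0}](\cdot,y)\,dy .
\end{equation}
For $y<X$ we also have
\begin{equation}\label{eq:split}
D_ih(\cdot,y)=\check\pi_i^{X-y}*D_ih(\cdot,X)+\int_y^X\check\pi_i^{\,y'-y}*h(\cdot,y')\,dy'.
\end{equation}
Consequently, if $w$ has zero initial value and vanishes at $Y=-L$, then
\begin{equation}\label{eq:norm}
\sup_{-L\le x\le X}\|w(\cdot,x)\|\le T^{o(1)}\Big(\|D_ih(\cdot,X)\|+\sup_{-L\le y\le X}\|h(\cdot,y)\|\Big).
\end{equation}
Negligible data produce a negligible solution, by the maximum principle. The operator $D_i$ also preserves negligibility, since $\int_0^\infty\!\int_0^T\check\pi_i^z\,dt\,dz\le e/q_i(1/T)\le CT$.

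\paragraph{Transmission along a path.}
Let $P=(i_1\to\dots\to i_n)$, $n\ge2$, be a path of active vertices. Given a boundary value $\rho$ at $x=Y$, let $W_1(\cdot,x)=\pi_{i_1}^{x-Y}*\rho$. For $1<l<n$, let $W_l$ solve $\cL_{i_l}W_l=\beta_{i_{l-1}i_l}W_{l-1}$ on $x>Y$ with zero initial and boundary values. Iterating \eqref{eq:rep} gives
\[
D_{i_n}[\beta_{i_{n-1}i_n}W_{n-1}](\cdot,Y)=K_P*\rho,
\]
where $K_P$ has the Laplace transform
\begin{equation}\label{eq:cone}
\widehat K_P(\lambda)=C\int_{\mathcal C}\exp\Big(-\sum_{l<n}p_{i_l}(\lambda)z_l^\up-\sum_{l>1}q_{i_l}(\lambda)z_l^\dn\Big)\,dz .
\end{equation}
Here $\mathcal C$ is the cone, of dimension $2n-3$, of all $(z_1^\up,z_2^\dn,z_2^\up,\dots,z_{n-1}^\up,z_n^\dn)\in[0,\infty)^{2n-2}$ with the following property: the walk that starts at zero, and alternately rises and falls by these amounts, stays nonnegative and ends at zero.

As $\lambda\to0$ we have $p_i\sim C\lambda^{\theta_i^\up}$ and $q_i\sim C\lambda^{\theta_i^\dn}$, where
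\[
(\theta_i^\up,\theta_i^\dn)=(1,0),\quad(\tfrac12,\tfrac12),\quad(0,1),\quad(0,0)
\]
for type $+$, type $0$, type $-$ and no type, respectively.

\begin{lem}\label{lem:kernel}
There are exponents $\kappa(P)\ge0$ with the following properties.
\begin{itemize}
\item[(a)] $K_P\ge0$ and $\|K_P\|\le CT^{\kappa(P)}$. If $\kappa(P)>0$, then $K_P(t)\sim Ct^{\kappa(P)-1}$ as $t\to\infty$.
\item[(b)] If an interior vertex cuts $P$ into $P'$ and $P''$, then
$\kappa(P)\ge\kappa(P')+\kappa(P'')+\min\{\theta_{i_1}^\up,\theta_{i_n}^\dn\}$.
\item[(c)] If $P$ joins an emitter to $k$, then $\kappa(P)=\gamma(P)+1\ge\frac12$.
\end{itemize}
\end{lem}

\begin{proof}
For $l<l'$, let $v_{ll'}$ be the vector with $z_l^\up=z_{l'}^\dn=1$ and all other entries zero. Slicing a walk horizontally shows that these vectors generate $\mathcal C$. Give $v_{ll'}$ the weight $\theta_{ll'}=\min\{\theta_{i_l}^\up,\theta_{i_{l'}}^\dn\}$. Define $\kappa(P)$ as the largest total weight of a linearly independent set of generators.

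(a) Over the simplicial cone spanned by a basis of generators, the integral in \eqref{eq:cone} is a positive multiple of $\prod(p_{i_l}+q_{i_{l'}})^{-1}$. This behaves like $C\lambda^{-\theta}$ as $\lambda\to0$, where $\theta$ is the total weight of the basis. Triangulate $\mathcal C$ using its generators. Then $\widehat K_P$ is a finite positive combination of such products. The largest weight that occurs is $\kappa(P)$, because $\widehat K_P$ dominates the integral over every simplicial subcone.

Each $p_{i_l}+q_{i_{l'}}$ is a complete Bernstein function tending to infinity. The reciprocal of a nonzero complete Bernstein function is a Stieltjes function \cite[Theorem 7.3]{ssv}. So $(p_{i_l}+q_{i_{l'}})^{-1}$ is the transform of a nonnegative, nonincreasing function $k_{ll'}$. Monotonicity gives
\[
\|k_{ll'}\|\le2\int_0^Tk_{ll'}\le2e\,\widehat k_{ll'}(1/T)\le CT^{\theta_{ll'}},
\]
which proves the bound on $\|K_P\|$. If $\theta_{ll'}>0$, Karamata's Tauberian theorem for monotone densities \cite[XIII.5, Theorem 4]{feller} gives $k_{ll'}(t)\sim Ct^{\theta_{ll'}-1}$. If $\theta_{ll'}=0$, then $k_{ll'}$ is integrable and $O(1/t)$.

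Convolving two functions asymptotic to $Ct^{\theta-1}$ and $Ct^{\theta'-1}$, with $\theta,\theta'>0$, gives one asymptotic to $Ct^{\theta+\theta'-1}$. Convolving with a nonnegative integrable function that is $O(1/t)$ changes only the constant. Hence a term of total weight $\theta>0$ is asymptotic to $Ct^{\theta-1}$, while a term of weight zero is $O(1/t)$. This proves (a).

(b) Optimal sets for $P'$ and $P''$ involve disjoint coordinates. Their walks are all at height zero between the two parts, and the walk of $v_{1n}$ is not. The two sets together with $v_{1n}$ are therefore independent.

(c) Let $r_\theta$ be the rank of the generators of weight at least $\theta$. An independent set has weight at most $(r_{1/2}+r_1)/2$. Equality is attained by starting from a basis for the generators of weight $1$, and extending it by generators of weight $\frac12$.

Regard the generators of weight at least $\theta$ as the edges of a bipartite graph on the steps of the walk. Its non-isolated steps form a single component, since the first such rise is joined to every such fall, and the last such fall to every such rise. So $r_\theta$ is their number minus one, or zero if there are none. For $\theta=1$ this gives $r_1=r$. For $\theta=\frac12$, the steps $z_1^\up$ and $z_n^\dn$ both qualify, so $r_{1/2}=1+n_\pm+2n_0$. Now compare with \eqref{eq:gamma}.
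\end{proof}

\subsection{Traveling waves and matching}

In this subsection $i$ is a vertex that has a type, and we omit its index. Set
\[
\Phi(y)=1\quad\text{if }b<0,\qquad \Phi(y)=1+y_+\quad\text{if }b\ge0,\qquad \phi(z)=\int_0^{z_+}e^{-by/d}\,dy .
\]
For $b\le0$ we use the classical Fisher-KPP wave of speed $c$. It decreases from $1$ to $0$ and is asymptotic to a positive multiple of $\Phi(y)e^{-\mu y}$ as $y\to\infty$; see \cite{aw,hnrr}.

\begin{lem}\label{lem:wave}
For $j\to i$, let $V_j\ge0$ be smooth, bounded and nonincreasing, with $V_j\le Ce^{-(\mu+\eta)y}$. Let $A\ge0$, with $A=0$ if $b>0$. Suppose that $A>0$ or that some $V_j$ is nonzero. Then
\begin{equation}\label{eq:wave}
dU''+cU'+f(U)+\sum_jg_j(U)V_j=0
\end{equation}
has a bounded, strictly decreasing solution with $U(-\infty)\ge1$ and $e^{\mu y}U(y)/\Phi(y)\to A$ as $y\to\infty$. If $b\ge0$ and $A=0$, then $e^{\mu y}U(y)$ has a positive limit.
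\end{lem}

Here and below, ``smooth'' only needs to mean $C^2$.

\begin{proof}
Let $U^0$ be the Fisher-KPP wave with tail $A\Phi e^{-\mu y}$, or $U^0=0$ if $A=0$. It is a sub-solution. Take $\nu>\mu$ close to $\mu$, so that $s(\nu)<c$ if $b<0$ and $s(\nu)>c$ if $b\ge0$. In these two cases put, respectively,
\[
U^1=\min\{M',Ce^{-\nu y}\},\qquad U^1=\min\Big\{M',\ \sup_{y'\ge y}C(e^{-\mu y'}-e^{-\nu y'})\Big\}.
\]
Choosing first $M'$ and then $C$ large, we have $d(U^1)''+c(U^1)'+f(U^1)+\sum\beta_jV_j\le0$ in the weak sense. By (H1), $f$ is subadditive, so $U^0+U^1$ is a super-solution.

The parabolic flow started from $U^0$ is nondecreasing in time and nonincreasing in $y$. It converges to a nonzero solution $U$ with $U^0\le U\le U^0+U^1$, which has the stated tail. The strong maximum principle, applied to $U-U(\cdot+h)$, gives strict monotonicity. Since $f(U(-\infty))\le0$, we have $U(-\infty)\ge1$.

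If $b\ge0$ and $A=0$, then $W=e^{\mu y}U$ is bounded. It solves $dW''-bW'=F$, where $F=O(e^{-\eta y})$ and $F\le Ce^{-\mu y}W$. Hence
\[
W(y)=B+\frac1d\int_y^\infty\phi(y'-y)F(y')\,dy'
\]
for some $B\ge0$. If $B=0$, then $\sup_{y\ge y_0}W\le\frac12\sup_{y\ge y_0}W$ for large $y_0$. This is impossible, because $W>0$.
\end{proof}

The next lemma shows that the value of $w_i$ at the single distance $X$ determines the front. Let $\delta(t)=a\log t+a'\log\log t$ for some $a,a'$. On the rectangle $\mathcal R=[T-X^4,T]\times[-X,X]$ we write $y=x-\delta(T)$.

\begin{lem}\label{lem:match}
Suppose that each parent of $i$ satisfies $u_j(t,\cdot+ct+\delta(t))\to V_j$ locally uniformly, and that for large $T$
\begin{equation}\label{eq:parent}
w_j(t,x)\le Ce^{\mu\delta(T)}\big(e^{-\eta|y|}+T^{-\eta}\big)\qquad\text{on }\mathcal R .
\end{equation}
In particular $V_j\le Ce^{-\mu y-\eta|y|}$. Let $U$ be a wave from Lemma~\ref{lem:wave} for these $V_j$, and put
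\[
z(t,x)=e^{\mu y}\big(u_i(t,x+ct)-U(y)\big),\qquad \epsilon(T)=\sup_{T-X^4\le t\le T}\frac{|z(t,X)|}{\Phi(X)} .
\]
Then $|z(T,x)|\le o(1)+C\epsilon(T)\Phi(y)$, uniformly for $|x|\le X$.
\end{lem}

\begin{proof}
Write $u=u_i$. We have $\cL z+Qz=h$, where $h=e^{\mu y}\sum_jg_j(u)(u_j-V_j)$ and
\[
Q=\alpha-\frac{f(u)-f(U)}{u-U}-\sum_jV_j\frac{g_j(u)-g_j(U)}{u-U}\ \ge\ \alpha-\frac{f(U)}U\ \ge\ 0 .
\]
The inequalities follow from (H1) and (H2). Since $U$ decreases, $Q\ge Q_0>0$ for $y\le0$. Local convergence and \eqref{eq:parent} give
\[
|h|\le o(1)e^{-\eta|y|/2}+CT^{-\eta}.
\]
By \eqref{eq:wbound}, $|z|\le T^C$ on $\mathcal R$, and $z(t,-X)$ is negligible.

Fix a small $\zeta>0$. If $b<0$, let $\Psi_1=1$ and $\Psi_2=\min\{1,e^{-\zeta y}\}$. If $b\ge0$, let $\Psi_1=\Psi_2=e^{\zeta y}$ for $y\le0$, and let $\Psi_1=1+\zeta y$ and $\Psi_2=2-e^{-\zeta y}$ for $y\ge0$. In both cases $\Psi_2$ is bounded, and in the weak sense
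\[
(\cL+Q)\Psi_1\ge0,\qquad (\cL+Q)\Psi_2\ge C^{-1}e^{-\zeta|y|}.
\]
With $t_1=T-X^4$, the maximum principle on $\mathcal R$ gives
\[
|z|\le C\epsilon(T)\Psi_1+o(1)\Psi_2+CT^{-\eta}(1+t-t_1)+T^Ce^{(|b|X+bx)/2d}\cos(x/X)\,e^{-d(t-t_1)/X^2}.
\]
At $t=T$ the last two terms tend to zero.
\end{proof}

\section{Convergence to traveling waves -- the proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove by induction on $k$ that the convergence in the theorem holds locally uniformly, and that
\begin{equation}\label{eq:IH}
\nu_ka_k\ge-\tfrac32,\qquad a_k'\ge0,\qquad u_k(t,y+m_k(t))\le C_\nu e^{-\nu y}\quad(0<\nu<\nu_k,\ t\ge e).
\end{equation}
The last bound upgrades the convergence to half lines, and the statement on the level set then follows from strict monotonicity. Assume all this for the ancestors of $k$.

Multiplying $E_i$ and $R_i$ by factors with positive limits does not change $m_k$. We may therefore take $E_i(t)=(t+t_0)^{a}\log^{a'}(t+t_0)$, with $t_0$ large, and $R_i(t)=\int_0^tE_i$. Here $a'\ge0$. Put $\delta_i=\mu^{-1}\log E_i$. Then $R_i\sim Ct^{\omega_i}(\log t)^{\iota_i}$ with $\omega_i,\iota_i\ge0$, and for large $t$
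\begin{equation}\label{eq:ER}
C^{-1}tE_i(t)\le R_i(t)\le t^{o(1)}\big(1+tE_i(t)\big).
\end{equation}
Call $i$ \emph{driven} if it has a passive ancestor of speed $c$. Such an ancestor has $\nu_j>\mu$, so $\mu a_j>-\frac32$ by \eqref{eq:IH}. Hence a driven vertex satisfies $E_i\ge t^{-3/2+\eta}$ for large $t$, and $ct+\delta_i=m_j+o(1)$ for some passive ancestor $j$. For all other vertices $E_i\sim t^{-2}$.

We record how the parents behave in Lemma~\ref{lem:match}. The difference $m_j-ct-\delta$ either vanishes identically or tends to $\pm\infty$. The limit $+\infty$ contradicts \eqref{eq:parent} at $x=m_j(T)-cT$. So \eqref{eq:parent} and the induction hypothesis imply the required convergence, with $V_j=U_j$ if $m_j=ct+\delta$ and $V_j=0$ otherwise.

Moreover, \emph{some $V_j$ is nonzero whenever $ct+\delta$ is the frame of an ancestor of $i$.} To see this, let $j\to j'$ with $j'<k$. If $m_{j'}-m_j\to-\infty$, then $u_{j'}\to0$ locally uniformly in the frame $m_j$, while its reaction term tends to $\beta_{jj'}U_j>0$. This is impossible. Thus frames never fall back along an edge, and the claim follows by tracing a path from that ancestor to a parent of $i$.

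\subsection{Super-solutions}

By Lemma~\ref{lem:types} we can choose $\nu>\mu$ with two properties.
\begin{itemize}
\item[(i)] Every passive ancestor $j$ of $k$ has $\sigma_j(\nu')\le c$ for some $\nu'>\nu$.
\item[(ii)] $s_i(\nu)<c$ for every non-emitter $i$ that is active or equal to $k$.
\end{itemize}
If $k$ is passive, every $\nu\in(\mu,\nu_k)$ will do.

A passive parent $j$ of $i$ satisfies $u_j(t,x+ct)\le Ce^{-\nu(x-\delta_i(t))}$. This follows from \eqref{eq:IH} if $c_j=c$, and from \eqref{eq:apriori} if $c_j<c$, since then $\sigma_j(\nu)<c$. For $i$ as in (ii), put $\bar u_i=C_ie^{-\nu(x-\delta_i(t))}$. As $t_0$ is large,
\[
(\partial_t-d_i\partial_{xx}-c\partial_x-\alpha_i)\bar u_i=\nu\big(c-s_i(\nu)+\delta_i'\big)\bar u_i\ge\eta\,\bar u_i .
\]
Also $\delta_j\le\delta_i+C$ for $j\to i$. We can therefore choose the $C_i$ successively so that $\bar u_i$ exceeds the initial datum, and so that
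\[
\eta\,\bar u_i\ \ge\sum_{j\to i\text{ passive}}\beta_{ji}u_j(t,x+ct)+\sum_{j\to i\text{ active, not an emitter}}\beta_{ji}\bar u_j .
\]
In particular,
\begin{equation}\label{eq:passive}
u_k(t,x+ct)\le C_\nu e^{-\nu(x-\delta_k(t))}\qquad\text{if $k$ is passive and }\mu<\nu<\nu_k .
\end{equation}

Define $w_i^\sharp=0$ for passive vertices, $w_i^\sharp=w_i$ for emitters, and $w_i^\sharp=(w_i-e^{\mu x}\bar u_i)_+$ for the other active vertices. Using also $u_j\le M$, we obtain, with $\eta\le\mu$,
\begin{equation}\label{eq:steep}
0\le w_j-w_j^\sharp\le CE_i(t)e^{-\eta|x-\delta_i(t)|}\qquad(j\to i).
\end{equation}
For active $i$, let $w_i^{(2)}$ solve $\cL_iw_i^{(2)}=\sum_{j\to i}\beta_{ji}w_j^\sharp$ on $x>-L$, with zero initial and boundary values. For an emitter, let $w_i^{(1)}$ solve $\cL_iw_i^{(1)}=CE_ie^{-\eta|x-\delta_i|}$ on $x>-L$, with initial value $w_i(0,\cdot)$ and zero boundary value. For other vertices put $w_i^{(1)}=0$. Extend these functions by zero to $x<-L$. The maximum principle gives
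\begin{equation}\label{eq:decomp}
w_i^\sharp\le w_i^{(1)}+w_i^{(2)}+\text{negligible}.
\end{equation}

On $x\ge X$ the initial data, the terms $\mathcal N_i$, and all differences $w_j-w_j^\sharp$ are negligible. Put
\[
\rho_i=w_i(\cdot,X),\qquad Z_i=D_i\Big[\sum_{j\to i}\beta_{ji}w_j\Big](\cdot,X).
\]
Repeated use of \eqref{eq:rep} with $Y=X$ gives
\begin{equation}\label{eq:Z}
Z_i=\sum_PK_P*\rho_{i_1}+\text{negligible},
\end{equation}
where the sum is over the paths with $n\ge2$ from an active vertex to $i$. The expected size of $\|Z_i\|$ is
\[
J_i=\sum_PT^{\kappa(P)}R_{i_1}(T),
\]
where now the sum is over the paths with $n\ge2$ from an \emph{emitter} to $i$. If $i$ has no active parent, then $J_i=0$ and $w_i^{(2)}=0$. Otherwise $J_i\ge C^{-1}$. Let $S_i=J_i+R_i(T)$ for emitters, and $S_i=J_i$ for other active vertices.

\begin{lem}\label{lem:crude}
Let $i$ be active and $-L\le x\le X$.
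\begin{itemize}
\item[(a)] $\|w_i^\sharp(\cdot,x)\|\le T^{o(1)}S_i$. If $i$ has an active parent, then
\[
\|Z_i\|+\|w_i^{(2)}(\cdot,x)\|+\sum_{j\to i}\|w_j^\sharp(\cdot,x)\|\le T^{o(1)}J_i .
\]
\item[(b)] If $i$ is an emitter and $T/4\le t\le T$, then
\[
w_i^{(1)}(t,x)\le CLE_i(T)+CL(x+L)T^{-3/2}R_i(T).
\]
If $b_i=0$, then also $\int w_i^{(1)}(T,x')\,dx'\le CLT^{-1/2}R_i(T)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\|E_i\|\le CR_i(T)$, and the initial datum contributes at most $T^{o(1)}$ to the norm of \eqref{eq:rep}. So \eqref{eq:norm} gives $\|w_i^{(1)}(\cdot,x)\|\le T^{o(1)}R_i(T)$. Assume (a) for the active ancestors of $i$. For any path $P$ from such an ancestor $l$ to $i$, Lemma~\ref{lem:kernel}(b) gives $T^{\kappa(P)}S_l\le CJ_i$. This bounds the terms $w_j^\sharp$ and, by \eqref{eq:Z}, also $Z_i$. Now apply \eqref{eq:norm} and \eqref{eq:decomp}.

(b) Omit the index, so that $b\ge0$ and $e=0$. Measure distances $\xi,\xi'$ from $x=-L$. The Dirichlet kernel of $\cL$ is
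\[
G(\tau,\xi,\xi')=e^{b(\xi-\xi')/2d-b^2\tau/4d}\ \frac{e^{-(\xi-\xi')^2/4d\tau}-e^{-(\xi+\xi')^2/4d\tau}}{\sqrt{4\pi d\tau}} .
\]
It satisfies $\int_0^\infty G\,d\tau\le\xi'/d$, and $G\le C\xi\xi'T^{-3/2}$ for $\tau\ge T/8$ and $\xi\le2X$. If $b=0$, then also $\int G\,d\xi\le C\xi'\tau^{-1/2}$. The source at time $\tau$ has first moment in $\xi'$ at most $CLE(\tau)$, and the initial datum has first moment at most $CL$. Splitting Duhamel's integral at time $t/2$ gives both estimates.
\end{proof}

\subsection{The signal sent by an emitter}

From here on $X=L^3$, unless stated otherwise. Call an emitter \emph{primary} if $J_i=o(T^{-1/4}R_i(T))$. Since $J_i$ and $R_i$ are asymptotic to products of powers of $T$ and $\log T$, every other emitter satisfies $R_i(T)\le CT^{1/4}J_i$.

\begin{lem}\label{lem:signal}
Let $i$ be a primary emitter. There is $B>0$ such that, for $Y\in\{L,X\}$ and each $\vartheta\in(0,1]$,
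\[
\int_0^{\vartheta T}w_i(t,Y)\,dt\sim B\vartheta^{\omega_i}R_i(T),\qquad \sup_{T/4\le t\le T}w_i(t,Y)\le \frac{CR_i(T)}T .
\]
\end{lem}

\begin{proof}
We omit the index $i$.

\emph{Step 1.} Suppose that $R$ is unbounded, so that $tE(t)\ge C^{-1}$ for large $t$. We claim that, for some $B_0>0$,
\begin{equation}\label{eq:plateau}
w(T,x)\sim B_0E(T)\qquad\text{uniformly for }\log^2T\le x\le\log^7T .
\end{equation}
Apply Lemmas~\ref{lem:crude} and~\ref{lem:match} with $X'=\log^{10}T$ in place of $X$, in the frame $\delta=\delta_i+o(1)$. By \eqref{eq:ER}, $J/T\le T^{-1/4+o(1)}E(T)$. Hence \eqref{eq:steep} and Lemma~\ref{lem:crude}(a) give \eqref{eq:parent}. The vertex is driven, so some $V_j$ is nonzero. Let $U$ be the wave of Lemma~\ref{lem:wave} with $A=0$, and let $B_0=\lim e^{\mu y}U(y)>0$.

By \eqref{eq:decomp} and Lemma~\ref{lem:crude}, $w(t,X')\le CLE(T)$ for $T/2\le t\le T$. Thus $\epsilon(T)\le CL/X'=C\log^{-8}T$, and Lemma~\ref{lem:match} gives \eqref{eq:plateau}.

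The second assertion of the lemma now follows. It comes from \eqref{eq:plateau} if $R$ is unbounded. If $R$ is bounded, then $J=0$ and $E\le t^{-1-\eta}$ for large $t$, and it comes from Lemma~\ref{lem:crude}(b).

\emph{Step 2.} Suppose $\omega>0$. By \eqref{eq:plateau}, $w(t,Y)\sim B_0E(t)$ uniformly for $\sqrt T\le t\le T$. Lemma~\ref{lem:crude}(a), with $\sqrt T$ in place of $T$, bounds the integral over $[0,\sqrt T]$ by $T^{o(1)}R(\sqrt T)=o(R(T))$. This proves the first assertion with $B=B_0$.

\emph{Step 3.} Suppose $\omega=0$. Then $R(T)=T^{o(1)}$, so $J=0$ and all parents are passive. We have
\begin{equation}\label{eq:mass}
\int\phi'(x-y)w(T,x)\,dx\le T^{-1/2+o(1)}\qquad(0\le y\le X).
\end{equation}
For $b=0$ this is the mass bound in Lemma~\ref{lem:crude}(b), the region $x\ge T^2$ being controlled by \eqref{eq:apriori}. For $b>0$, use the pointwise bound of that lemma on $x\le y+L$, with $2X$ or any larger power of $\log T$ in place of $X$, and use \eqref{eq:wbound} beyond.

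Let $\ell(t)=\log^2(e+t)$ and $\mathcal M(t)=\int\phi(x-\ell(t))w(t,x)\,dx$. The function $\phi$ satisfies $d\phi''+b\phi'=d\,\delta_0$, where $\delta_0$ is the Dirac mass. Also $|\cL w|\le C(1+t)^Ce^{-\eta x}$ for $x\ge0$. With \eqref{eq:mass}, this gives
\[
\mathcal M'(t)=d\,w(t,\ell(t))+O(t^{-3/2+o(1)}).
\]
The same computation at the fixed level $Y$, followed by \eqref{eq:mass}, gives
\[
d\int_0^{\vartheta T}w(t,Y)\,dt=\int\phi(x-Y)w(\vartheta T,x)\,dx+o(1)=\mathcal M(\vartheta T)+o(1).
\]
If $R$ is unbounded, \eqref{eq:plateau} yields $\mathcal M\sim dB_0R$, and we are done. If $R$ is bounded, then $w(t,\ell(t))$ is integrable by Lemma~\ref{lem:crude}(b), so $\mathcal M$ converges. It remains to show that its limit is positive.

For $b>0$, let $\psi=\big(1-e^{-b(x-bt/2)/2d}\big)_+$. For $b=0$, let $\psi=0$ for $x\le0$, and for $x>0$ let
\[
\psi=(x-\chi)_+,\qquad \chi(t,x)=\int_0^\infty\ell(t+\tau)\pi^x(\tau)\,d\tau .
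\]
Here $\chi_t+d\chi_{xx}=0$ and $\ell(t)\le\chi\le C\log^2(e+t+x)$. In both cases $\psi(t,\cdot)$ is not identically zero, and $\psi_t+d\psi_{xx}+b\psi_x\ge0$ in the weak sense. For large $t$ we also have $\psi\le C\phi(x-\ell(t))$.

Since $\cL w\ge-Cuw$, and $u\le C(1+t)^Ne^{-\mu\ell(t)}$ on the support of $\psi$, we obtain
\[
\frac d{dt}\int\psi w\,dx\ge-C(1+t)^Ne^{-\mu\ell(t)}\int\psi w\,dx .
\]
The coefficient is integrable in time and $w>0$. So $\int\psi w\,dx$ stays bounded away from zero, and hence so does $\mathcal M$.
\end{proof}

\subsection{The front of the $k$th component}

Write $b=b_k\le0$, $d=d_k$ and $\delta(t)=m_k(t)-ct$, and normalize $H=e^{\mu\delta}$. We show that the parents of $k$ satisfy \eqref{eq:parent}, and that
\begin{equation}\label{eq:goal}
w_k(t,X)=(A+o(1))H(T)\Phi(X)\qquad\text{uniformly for }T-X^4\le t\le T,
\end{equation}
where either $A>0$, or $A=0$, $k$ is driven and $H\asymp E_k$.

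Since $E_k\le CH$ and $\eta\le\mu$, the right side of \eqref{eq:steep} with $i=k$ is at most $CH(T)e^{-\eta|y|}$ on $\mathcal R$. So for \eqref{eq:parent} only the terms $w_j^\sharp$ need attention. They are present only in Case 3 below.

\paragraph{Case 1: $k$ is passive.}
Here $H\asymp E_k$, and $k$ is driven by Lemma~\ref{lem:types}. By \eqref{eq:passive}, $w_k(t,X)$ is negligible. So \eqref{eq:goal} holds with $A=0$.

\paragraph{Case 2: $k$ is active and has no active parent.}
Then $k$ is a primary emitter, $b=0$, and $H\asymp E_k+t^{-3/2}R_k$.

If $k$ is driven, \eqref{eq:ER} gives $T^{-3/2}R_k(T)\le T^{-\eta}E_k(T)$. Thus $H\asymp E_k$, and Lemma~\ref{lem:crude}(b) gives $w_k(t,X)\le CLH(T)$. So $A=0$.

If $k$ is not driven, then $H=t^{-3/2}$. By \eqref{eq:rep}, $w_k(\cdot,X)=\pi_k^{X-L}*w_k(\cdot,L)$ up to a negligible error. By Lemma~\ref{lem:signal}, the measure $w_k(\tau,L)\,d\tau$ on $[0,T]$ has mass tending to a positive limit $B'$, and it concentrates on times $\tau=o(T)$. The times $\tau\le T/2$ therefore contribute $(B'+o(1))XT^{-3/2}/\sqrt{4\pi d}$ to the convolution. By Lemma~\ref{lem:crude}(b), later times contribute at most $CL^2T^{-3/2}=o(XT^{-3/2})$. So $A>0$.

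\paragraph{Case 3: $k$ has an active parent.}
By Lemma~\ref{lem:kernel}(c), $J_k\ge C^{-1}T^{1/2}$. Together with \eqref{eq:ER} this gives
\begin{equation}\label{eq:HJ}
H(T)\asymp E_k(T)+J_k/T,\qquad T^{-3/2}R_k(T)\le T^{-1/2+o(1)}H(T).
\end{equation}
Call a function of time \emph{minor} if its norm is at most $T^{-1/4+o(1)}J_k$. On $[T/2,T]$ a minor function is at most $T^{-1/4+o(1)}J_k/T$ in absolute value.

Emitters have $\theta^\up\ge\frac12$, and $\theta_k^\dn\ge\frac12$. So Lemma~\ref{lem:kernel}(b) gives, for every path $P$ from an active ancestor $l$ to $k$,
\begin{equation}\label{eq:gap}
T^{\kappa(P)}J_l\le CT^{-1/2}J_k .
\end{equation}
By Lemma~\ref{lem:kernel}(c), a parent $j$ that is an emitter satisfies $R_j(T)\le CT^{-1/2}J_k$. Hence $w_j^\sharp(\cdot,x)$ is minor for all parents $j$ and all $|x|\le X$. This proves \eqref{eq:parent}.

Next consider \eqref{eq:Z} with $i=k$. If $l=i_1$ is not a primary emitter, then $S_l\le CT^{1/4}J_l$, so $K_P*\rho_l$ is minor by \eqref{eq:gap}. For the same reason, such paths contribute only $O(T^{-1/4}J_k)$ to $J_k$.

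If $l$ is a primary emitter, then, uniformly for $T-2\sqrt T\le t\le T$,
\[
K_P*\rho_l(t)\sim B_P\,T^{\kappa(P)-1}R_l(T)\qquad\text{for some }B_P>0 .
\]
Indeed, by Lemma~\ref{lem:signal} the measure $\rho_l(\tau)\,d\tau/R_l(T)$ converges weakly, in the variable $\tau/T$, to a nonzero measure on $[0,1]$ with no atom at $1$. On $\tau\le(1-\varepsilon)T$ we use $K_P(t-\tau)\sim C(T-\tau)^{\kappa(P)-1}$. By the second assertion of Lemma~\ref{lem:signal}, the remaining times contribute at most $C\varepsilon^{\kappa(P)}T^{\kappa(P)-1}R_l(T)$. Summing over paths, we find $B_*>0$ such that
\begin{equation}\label{eq:Zk}
Z_k(t)\sim B_*J_k/T\qquad\text{uniformly for }T-2\sqrt T\le t\le T .
\end{equation}

Let $\Pi^z=\pi_k^z*\check\pi_k^z$. Its transform is $\exp(-z\sqrt{b^2+4d\lambda}/d)$. So it has mass $e^{-|b|z/d}$, and $\Pi^z(\tau)\le Cz\tau^{-3/2}$. Split the convolution $\Pi^z*Z_k$ at $\tau=\sqrt T$ and $\tau=T/2$. Use \eqref{eq:Zk} on the first part, and $\|Z_k\|\le T^{o(1)}J_k$ on the other two. For $0<z\le X+L$ and $T-X^4\le t\le T$ we obtain
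\begin{equation}\label{eq:Pi}
\Pi^z*Z_k(t)=\Big((B_*+o(1))e^{-|b|z/d}+O(T^{-1/4+o(1)})\Big)\frac{J_k}T .
\end{equation}

We now apply \eqref{eq:rep} and \eqref{eq:split} twice. First apply them to $w_k$ on $x>L$, and discard nonnegative terms. Then apply them to $w_k^{(2)}$ on $x>-L$, and use \eqref{eq:decomp}. Up to minor errors, this gives
\[
\frac1d\int_0^{X-L}\Pi^z*Z_k\,dz\ \le\ w_k(\cdot,X)\ \le\ \frac1d\int_0^{X+L}\Pi^z*Z_k\,dz+w_k^{(1)}(\cdot,X).
\]
The last term is present only if $b=0$. In that case it is $o(XH(T))$ on $[T/2,T]$, by Lemma~\ref{lem:crude}(b) and \eqref{eq:HJ}. Inserting \eqref{eq:Pi} proves \eqref{eq:goal}, with
\[
A=\frac{B_*}{|b|}\lim_{T\to\infty}\frac{J_k}{TH(T)}\quad\text{if }b<0,\qquad A=\frac{B_*}{d}\lim_{T\to\infty}\frac{J_k}{TH(T)}\quad\text{if }b=0 .
\]
If $A=0$, then $H\asymp E_k\ge C^{-1}t^{-1/2}$, so $k$ is driven.

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:main}]
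In each case, either $A>0$ or $m_k$ is the frame of an ancestor. In the second situation some $V_j$ is nonzero. Lemma~\ref{lem:wave} therefore provides a wave $U_k$ with tail coefficient $A$, and \eqref{eq:wave} is the equation stated in the theorem. By \eqref{eq:goal}, $\epsilon(T)\to0$ in Lemma~\ref{lem:match}. Hence $u_k(T,\cdot+m_k(T))\to U_k$ locally uniformly.

It remains to check \eqref{eq:IH}. The inequality $a_k'\ge0$ is immediate from \eqref{eq:H}.

If $k$ is passive, then $m_k=m_j$ for an ancestor $j$ of speed $c$. Since $\sigma_j\le\sigma_k$, we have $\nu_j\ge\nu_k$, and so $\nu_ka_k\ge-\frac32$. The tail bound follows from \eqref{eq:passive} and boundedness.

If $k$ is active, then $\nu_k=\mu$ and $H\ge C^{-1}t^{-3/2}$, so again $\nu_ka_k\ge-\frac32$. For $|x|\le X$, Lemma~\ref{lem:match} gives $u_k(T,y+m_k(T))\le C\Phi(y)e^{-\mu y}$. For $x\ge X$, \eqref{eq:wbound} gives the bound $T^Ce^{-\mu y}$, which is at most $e^{-\nu y}$ for any fixed $\nu<\mu$ and large $T$. For $y\le0$ we use $u_k\le M$, and for bounded times \eqref{eq:apriori}. This closes the induction.
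\end{proof}

\section{Discussion}\label{sec:disc}

We first return to \eqref{eq:two}, with $u_1=v$ and $u_2=u$. In the first row of the table, the path $1\to2$ has types $(+,-)$ and $\gamma=0$. In the second row the types are $(+,0)$, and in the third they are $(0,-)$ or $(0,0)$; in these cases $\gamma=-\frac12$. In the fourth row $v$ is passive and has the same speed as $u$, so the two fronts are locked together. In the last row $v$ is passive and slower, and $u$ has its own Bramson delay.

In region IV the proof also identifies the constant. Let $\mu=\sqrt{(\alpha-1)/(1-d)}$ and
\[
M_\infty=\lim_{t\to\infty}e^{-(1+\mu^2)t}\int_{\mathbb R}e^{\mu x}v(t,x)\,dx .
\]
Step 3 of Lemma~\ref{lem:signal} gives $\int_0^T\rho_1\to M_\infty/b_1>0$. Since $\widehat K_P=\beta/(p_1+q_2)$, we have $K_P(t)\to\beta b_1|b_2|/(b_1+|b_2|)$, where $b_1+|b_2|=2\mu(1-d)$. Case 3 then shows that $u(t,\cdot+s_{anom}t)$ converges to the Fisher-KPP wave of speed $s_{anom}$ with
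\[
U(x)\sim\frac{\beta M_\infty}{2\mu(1-d)}\,e^{-\mu x}\qquad\text{as }x\to\infty .
\]
The limit does not depend on the initial value of $u$, and the coupling strength only translates it by $\mu^{-1}\log\beta$.

Longer chains show behavior that is absent from the table. Consider $1\to2\to3$ with $d_1=\alpha_1=1$ and $(d_2,\alpha_2)=(d_3,\alpha_3)=(d,\alpha)$. If $(d,\alpha)$ is in region IV, the types are $(+,-,-)$ and $m_3=s_{anom}t+\mu^{-1}\log t$. The anomalous front then has a logarithmic \emph{advance}. If instead $d\alpha=1$ and $\alpha<1$, then for $k=3$ we have $\mu=\alpha$, the vertex $1$ is passive, and $E_2\asymp t^{-3\alpha/2}$. Theorem~\ref{thm:main} gives
\[
m_3(t)=2t+\begin{cases}
\dfrac{1-3\alpha}{2\alpha}\log t, & 0<\alpha<\frac23,\\[8pt]
-\dfrac34\log t+\dfrac32\log\log t, & \alpha=\frac23,\\[8pt]
-\dfrac1{2\alpha}\log t, & \frac23<\alpha<1 .
\end{cases}
\]
So the iterated logarithm in the theorem cannot be omitted, even for step initial data. For a single equation, such terms arise from initial data with a borderline tail \cite{bramson,agx}. For a chain of identical equations, \eqref{eq:gamma} gives $\mu a_k=k-\frac52$, in agreement with \cite{stav}.

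Several questions are left open. Our theorem concerns systems that are triangular with scalar blocks. For irreducible blocks of larger size, one would need a matrix version of the factorization behind \eqref{eq:rep}. We do not treat feedback from a component to its ancestors, couplings that change sign, or pushed fronts. Finally, we have not estimated the rate of convergence to the wave.

\end{document}
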